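\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}

\newcommand{\QED}{\rule{0.4em}{2ex}}
\newenvironment{pff}{{\emph{Proof:}}}{\QED\medskip}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\ZZ}{{\mathcal{Z}}}
\newcommand{\tsr}{{\mathrm{tsr}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\rank}{{\mathrm{rank}}}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\Gc}{\overline{\mathrm{GL}}}
\newcommand{\Mi}{M_{\infty}}
\newcommand{\dirlim}{\varinjlim}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
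\newcommand{\ca}{C*-algebra}
\newcommand{\rsha}{recursive subhomogeneous algebra}

\title[Stable rank of nonsimple direct limits]{Stable rank and
cancellation for nonsimple direct limits of recursive subhomogeneous
algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Let $A$ be a direct limit of separable \rsha s, not assumed to be simple.
We prove:

(1)
If the system has no dimension growth, then $\tsr (A) = 1$ if and only if
$K_0 (I) \to K_0 (A)$ is injective for every ideal $I$ of $A$.
This remains true under a weaker growth condition, which also covers
simple unital limits with slow dimension growth.

(2)
If the system is unital and has slow dimension growth, then $A$ has
cancellation of projections if and only if $K_0 (I) \to K_0 (A)$ is
injective for every ideal $I$ generated by a projection in $\Mi (A)$.
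This condition can fail, which answers a question of Phillips.

We also determine the stable rank of every \ca\ which absorbs the
Jiang--Su algebra.
It is $1$, $2$, or $\infty$, and the value is decided by the finiteness
properties of the quotients and by the condition in~(1).
In the unital case we give a formula for the distance from an element to
the invertible group.
\end{abstract}

\maketitle

\section{Introduction}

Phillips proved in \cite{Ph2} that a simple direct limit of separable
\rsha s with no dimension growth has stable rank one.
He also proved cancellation of projections under a condition called
strict slow dimension growth, and asked whether slow dimension growth is
enough.
Simplicity cannot just be deleted from the first result, because an ideal
$I$ of $A$ gives an index map $K_1 (A / I) \to K_0 (I)$, and this map is
zero when $\tsr (A) = 1$.
We show that the index maps are the only obstruction, both for stable rank
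one and for cancellation.

Our main result is the following.
(The growth conditions are defined in Section~1.)

\begin{thm}\label{MainA}
Let $A = \dirlim (A_i, \ph_{i j})$ be the direct limit of a sequence of
separable \rsha s.
\begin{itemize}
\item[(1)]
Suppose that the system has no dimension growth or, more generally,
controlled dimension growth.
Then $\tsr (A) = 1$ if and only if $K_0 (I) \to K_0 (A)$ is injective for
every ideal $I$ of $A$.
\item[(2)]
Suppose that the maps $\ph_{i j}$ are unital and the system has slow
dimension growth.
Then the projections in $\Mi (A)$ satisfy cancellation if and only if
$K_0 (I) \to K_0 (A)$ is injective for every ideal $I$ generated by a
projection in $\Mi (A)$.
\end{itemize}
\end{thm}

Ideals are always closed and two sided.
We write $A^+$ for $A$ with a new identity adjoined, $\sim$ for
Murray--von Neumann equivalence, $\Mi (A)$ for $\bigcup_n M_n (A)$, and
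$|a|$ for $(a^* a)^{1/2}$.
For unital $B$, the invertible group is $\GL (B)$ and its closure is
$\Gc (B)$.
The stable rank $\tsr (A)$ is the least $n$ such that the left invertible
columns are dense in $(A^+)^n$ \cite{Rf}.
Thus $\tsr (A) = 1$ exactly when $1 + A \subset \Gc (A^+)$.
A unital algebra is \emph{finite} if its left invertible elements are
invertible, and \emph{properly infinite} if it is nonzero and has two
isometries with orthogonal ranges.
Cancellation means that $e \oplus q \sim f \oplus q$ implies $e \sim f$.

If $A$ is simple, the condition in Theorem~\ref{MainA}~(1) holds
trivially.
We therefore recover Theorem~3.6 of \cite{Ph2}, which extends the theorem
of \cite{DNNP} on limits of homogeneous algebras.
We also recover the extension to simple unital limits with slow dimension
growth.
That is due to Toms \cite{Tm} (see \cite{BDR} for the homogeneous case),
who used Winter's theorem \cite{Wn} to show that such limits absorb the
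Jiang--Su algebra $\ZZ$, and then applied R{\o}rdam's theorem \cite{Rr3}
that finite simple unital $\ZZ$-stable algebras have stable rank one.
Some hypothesis on the system is needed even in the simple case \cite{Vl},
although for simple diagonal systems no bound on dimension is required
\cite{EHT}, \cite{AL}.
The condition in part~(2) is not automatic (Example~\ref{ExCanc}), so the
answer to Phillips' question is negative.

R{\o}rdam's theorem has been extended to nonunital simple algebras
\cite{FLL} and to simple pure algebras \cite{Ln}.
Our second result removes simplicity from it.

\begin{thm}\label{MainB}
Let $A$ be a \ca\ with $A \cong A \otimes \ZZ$.
Then:
\begin{itemize}
\item[(1)]
$\tsr (A) = 1$ if and only if every quotient of $A^+$ is finite and
$K_0 (I) \to K_0 (A)$ is injective for every ideal $I$ of $A$.
\item[(2)]
$\tsr (A) = \infty$ if and only if $A$ has a quotient which is unital and
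properly infinite.
\item[(3)]
In all other cases $\tsr (A) = 2$.
\end{itemize}
\end{thm}

No separability, nuclearity, or exactness is assumed here.
For unital $A$ we prove more, namely a formula for $\dist (a, \GL (A))$ in
terms of the index of $a$ (Theorem~\ref{Dist}).
A recent preprint \cite{OA} shows that separable algebras with finite
nuclear dimension and no elementary subquotients are $\ZZ$-stable, so that
Theorem~\ref{MainB} gives their stable rank as well.
We do not use \cite{OA}, and this route does not yield
Theorem~\ref{MainA}.
Indeed, Example~\ref{ExDense} has no dimension growth, but no nonzero ideal
in it is $\ZZ$-stable or of type~I.

The earlier results on nonsimple algebras closest to ours are these.
An extension of one algebra of stable rank one by another has stable rank
one exactly when its index map vanishes; see \cite{Ns} and \cite{LR}.
The criterion that all index maps vanish appears in Lemma~3.1 of Santiago
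\cite{Sn}, for a class of algebras whose quotients are all projectionless.
Robert \cite{Rb} approximates elements of projectionless $\ZZ$-stable
algebras by invertible elements of the unitization, and Jiang \cite{Jn}
proves cancellation for full projections in unital $\ZZ$-stable algebras.
To our knowledge, Theorem~\ref{MainA}~(1) is new even for limits of
homogeneous algebras, and Theorem~\ref{MainB} is new even for unital
nuclear algebras.
We do not know whether Theorem~\ref{MainB}~(1) holds for all algebras of
finite nuclear dimension, or for all pure algebras.
We add nothing to the results of \cite{Ph2} on comparison and
unperforation.

Here is the terminology we need from \cite{Ph1}.

\begin{dfn}\label{RSH}
A \emph{\rsha} is an algebra obtained from $0$ by finitely many steps, each
of which replaces $R'$ by
\[
R = \{ (c, f) \in R' \oplus C (Y, M_n) \colon \ph (c) = f |_{Y^{(0)}} \}.
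\]
Here $Y$ is compact Hausdorff, $Y^{(0)} \subset Y$ is closed and possibly
empty, and $\ph \colon R' \to C (Y^{(0)}, M_n)$ is a unital homomorphism.
We always fix such a decomposition.
The disjoint union $X$ of the spaces $Y$ is the \emph{total space}.
A point $x \in Y$ gives a representation $\ev_x \colon R \to M_n$, and we
put $d (x) = \dim (Y)$, the covering dimension.
\end{dfn}

We have $\| a \| = \sup_x \| \ev_x (a) \|$, and every unital finite
dimensional representation of $R$ is equivalent to a direct sum of
representations $\ev_x$ (Lemma~2.1 of \cite{Ph1}).
The algebra $M_n (R)$ has a decomposition with the same $X$ and $d$, and
$R^+ \cong R \oplus \C$ has one with a single extra point.

There are five sections after this one.
Section~1 treats dimension growth.
Section~2 collects facts about index maps and settles the type~I case.
Theorem~\ref{MainA} is proved in Section~3.
The idea for part~(1) is to sort representations by the dimension of the
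approximate kernel of a given element.
Where this dimension is small we are in the type~I case, and where it is
large we use a relative form of the approximate polar decomposition of
\cite{Ph2}.
Theorem~\ref{MainB} is proved in Section~4, which depends only on the first
two lemmas and Lemma~\ref{Perm}~(1) of Section~2.
Section~5 contains examples.

\section{Dimension growth}

The growth conditions of \cite{Ph2} are tested on projections.
A nonsimple algebra can have many ideals which contain no nonzero
projections, so for stable rank we need a condition tested on positive
elements.
In this section $A = \dirlim (A_i, \ph_{i j})$ is the limit of a sequence
of \rsha s, with total spaces $X_i$ and dimension functions $d_i$.
The maps need not be unital or injective.
We also write $\ph_{i j}$ and $\ph_{i \infty}$ for the induced maps on
unitizations and matrix algebras.

\begin{dfn}\label{Slow}
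(See Section~1 of \cite{Ph2}.)
The system has \emph{no dimension growth} if the $d_i$ are uniformly
bounded.
It has \emph{slow dimension growth} if, given a projection
$p \in \Mi (A_i)$ and $N \geq 1$, for all large $j$ and all $x \in X_j$ the
projection $\ev_x (\ph_{i j} (p))$ is zero or has rank at least
$N d_j (x)$.
\end{dfn}

\begin{dfn}\label{Ctrl}
The system has \emph{controlled dimension growth} if for every $i$, every
positive $h \in A_i$, and every $\ep > 0$, there is $D < \infty$ such that
the following holds for infinitely many $j$.
Whenever $x \in X_j$ and $\| \ev_x (\ph_{i j} (h)) \| \geq \ep$, we have
\[
d_j (x) \leq D \qquad {\text{or}} \qquad
\rank (\ev_x (\ph_{i j} (h))) \geq \tfrac{1}{2} d_j (x).
\]
\end{dfn}

\begin{prp}\label{Growth}
The system has controlled dimension growth in each of the following cases:
\begin{itemize}
\item[(1)]
It has no dimension growth.
\item[(2)]
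It has slow dimension growth, the maps are unital, and $A$ is simple.
\end{itemize}
\end{prp}

\begin{pff}
Case~(1) is immediate.
In case~(2), let $h \in A_i$ be positive.
If $\ph_{i \infty} (h) = 0$, then $\| \ph_{i j} (h) \| \to 0$ and there is
nothing to check.
Otherwise, by simplicity, there are $k \geq i$ and
$c_1, \dots, c_m \in A_k$ such that $\sum_l c_l \ph_{i k} (h) c_l^*$ is
invertible in $A_k$.
So $m \cdot \rank (\ev_x (\ph_{i j} (h))) \geq \rank (\ev_x (1))$ for
$j \geq k$ and $x \in X_j$.
By Definition~\ref{Slow} with $p = 1$, the right side is at least
$m d_j (x)$ when $j$ is large.
\end{pff}

The next two lemmas need no growth condition.

\begin{lem}\label{Fin}
Every quotient of $M_n (A^+)$ is finite.
\end{lem}

\begin{pff}
Such a quotient is the closure of an increasing union of unital
subalgebras whose irreducible representations are finite dimensional.
An isometry in the quotient is a limit of isometries in these subalgebras,
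and those are unitary.
\end{pff}

\begin{lem}\label{Cpt}
Let $h \in A_i$ be positive and let $N \geq 0$ be an integer.
Let $J$ be the intersection of the kernels of all unital representations
$\rho$ of $A^+$ with $\rank (\rho (\ph_{i \infty} (h))) \leq N$.
Let $y \in M_n (A_i^+)$, and suppose that its image in $M_n (A^+ / J)$ has
norm less than $\dt$.
Then for all large $j$, and all $x$ in the total space of $A_j^+$,
\[
\rank (\ev_x (\ph_{i j} (h))) \leq N
\quad \Longrightarrow \quad \| \ev_x (\ph_{i j} (y)) \| < \dt.
\]
\end{lem}

\begin{pff}
Otherwise the implication fails at points $x_r$ belonging to stages
$j_1 < j_2 < \cdots$.
Fix a free ultrafilter, and let $H$ be the ultraproduct of the Hilbert
spaces of the representations $\ev_{x_r}$.
For $c \in A_k^+$, let $\rho (\ph_{k \infty} (c))$ be the operator on $H$
given by the sequence $\ev_{x_r} (\ph_{k, j_r} (c))$.
Since $\| \ph_{k j} (c) \| \to \| \ph_{k \infty} (c) \|$, this defines a
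unital representation $\rho$ of $A^+$.
An ultraproduct of operators of rank at most $N$ has rank at most $N$, so
$\rho (J) = 0$.
Hence $\| \rho (\ph_{i \infty} (y)) \| < \dt$.
But this norm is the limit along the ultrafilter of numbers which are at
least $\dt$.
\end{pff}

\section{Index maps and invertible elements}

Let $B$ be a unital \ca\ and let $J$ be an ideal.
If $a \in B$ is invertible modulo $J$, its \emph{index} is the image of
$[a + J]$ under $\partial \colon K_1 (B / J) \to K_0 (J)$.
When $J = B$, every element counts as invertible modulo $J$ with index
zero.
Throughout, $a \oplus 1$ denotes the direct sum of $a$ with an identity
matrix of the appropriate size.

The set $\Gc (B)$ is closed under multiplication and contains the positive
elements.
A triangular matrix with positive diagonal entries is in $\Gc (M_2 (B))$.
The first three lemmas below are standard.

\begin{lem}\label{Schur}
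Let $a \in B$.
\begin{itemize}
\item[(1)]
If $\gm = \dist (a \oplus 1, \, \GL (M_n (B))) < \frac{1}{2}$, then
$\dist (a, \GL (B)) \leq 2 \gm$.
\item[(2)]
If $a \in \Gc (B)$ and $\ep > 0$, there is a unitary $u \in B$ with
$\| a - u |a| \| < \ep$.
\end{itemize}
\end{lem}

\begin{pff}
(1)
Let $\gm < \gm' < \frac{1}{2}$, and let $c$ be invertible with
$\| c - a \oplus 1 \| < \gm'$.
Write $c$ in block form, with $c_{1 1} \in B$.
Then $c_{2 2}$ is invertible with $\| c_{2 2}^{-1} \| \leq 2$.
So $c_{1 1} - c_{1 2} c_{2 2}^{-1} c_{2 1}$ is invertible, and its distance
from $a$ is at most $\gm' + 2 (\gm')^2 \leq 2 \gm'$.

(2)
Take $u = c |c|^{-1}$ for an invertible element $c$ close enough to $a$.
\end{pff}

\begin{lem}\label{Lift}
Let $v \in B / J$ be a unitary with $\partial [v] = 0$.
Then for some $n$ there is a unitary $w \in M_n (B)$ which lifts
$v \oplus 1$.
In particular, if $a$ is invertible modulo $J$ with index zero, there is a
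unitary $w \in M_n (B)$ with
$w^* (a \oplus 1) - |a| \oplus 1 \in M_n (J)$.
\end{lem}

\begin{pff}
By exactness, for $n$ large there is a unitary $w_0 \in M_n (B)$ whose
image is homotopic to $v \oplus 1$.
Unitaries homotopic to $1$ lift, so $v \oplus 1$ lifts.
For the last statement, let $v$ be the unitary in the polar decomposition
of $a + J$.
\end{pff}

\begin{lem}\label{Rel}
If $\tsr (J) = 1$, and $a \in B$ is invertible modulo $J$ with index zero,
then $a \in \Gc (B)$.
\end{lem}

\begin{pff}
Take $w$ as in Lemma~\ref{Lift}.
Choose a positive invertible $c \in M_n (B)$ which is equal to
$|a| \oplus 1$ modulo $M_n (J)$.
Then $c^{-1} w^* (a \oplus 1) \in 1 + M_n (J)$.
Since $\tsr (M_n (J)) = 1$ (Theorem~3.3 of \cite{Rf}), we get
$a \oplus 1 \in \Gc (M_n (B))$.
Apply Lemma~\ref{Schur}~(1).
\end{pff}

\begin{dfn}\label{Triv}
A \ca\ $A$ has \emph{trivial index maps} if
$\partial \colon K_1 (A / I) \to K_0 (I)$ is zero for every ideal $I$.
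\end{dfn}

By exactness, it is equivalent to require that all the maps
$K_0 (I) \to K_0 (A)$ be injective, or that all the maps
$K_1 (A) \to K_1 (A / I)$ be surjective.

We use the following facts about a full hereditary subalgebra $H$ of a
separable \ca\ $K$.
The two algebras are stably isomorphic \cite{Br}, and the inclusion induces
an isomorphism on K-theory.
In particular, $H$ is of type~I if and only if $K$ is, and $\tsr (H) = 1$
if and only if $\tsr (K) = 1$ (Theorem~3.6 of \cite{Rf}).

\begin{lem}\label{Perm}
\begin{itemize}
\item[(1)]
If $\tsr (A) = 1$, then $A$ has trivial index maps.
\item[(2)]
If $A$ is separable and has trivial index maps, then so do its quotients
and its hereditary subalgebras.
\end{itemize}
\end{lem}

\begin{pff}
(1)
Lift an invertible element of $M_n (A^+ / I)$ to $M_n (A^+)$, and
approximate the lift by an invertible element.
This shows that $K_1 (A) \to K_1 (A / I)$ is surjective.

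(2)
If $J \subset I$ are ideals, the surjection $K_1 (A) \to K_1 (A / I)$
factors through $K_1 (A / J)$.
This handles quotients.
Let $H$ be hereditary, let $L$ be an ideal of $H$, and let $I$ be the ideal
of $A$ generated by $L$.
Then $L$ is a full hereditary subalgebra of $I$.
So $K_0 (L) \cong K_0 (I) \to K_0 (A)$ is injective, and this map factors
through $K_0 (H)$.
\end{pff}

\begin{prp}\label{TypeI}
A separable type~I \ca\ $K$ with trivial index maps has stable rank one.
\end{prp}

\begin{pff}
First suppose $K = C_0 (U)$, so that $K^+ = C (U^+)$.
Let $f \in 1 + K$ and $0 < \ep < 1$.
The set $F = \{ x \in U^+ \colon |f (x)| \geq \ep \}$ is closed and
contains the point at infinity.
By Lemma~\ref{Lift}, there is a unitary $w \in C (U^+, M_n)$ equal to
$(f / |f|) \oplus 1$ on $F$.
Then $\det (w) (|f| + \ep)$ is invertible and within $3 \ep$ of $f$.

In general, Zorn's Lemma gives an ideal $L$ of $K$ which is maximal among
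the ideals of stable rank one.
Suppose $L \neq K$.
Since $K / L$ is of type~I, it has a nonzero commutative hereditary
subalgebra $H$ (Sections~6.1 and~6.2 of \cite{Pd}).
By Lemma~\ref{Perm} and the first paragraph, $\tsr (H) = 1$.
Therefore the ideal $L' / L$ generated by $H$ has stable rank one.
So every element of $(L')^+$ is a limit of elements invertible modulo $L$.
These have index zero, since $L'$ has trivial index maps, and so they lie
in $\Gc ((L')^+)$ by Lemma~\ref{Rel}.
Thus $\tsr (L') = 1$, contradicting maximality.
\end{pff}

\section{Stable rank and cancellation in direct limits}

Proposition~3.4 of \cite{Ph2} gives an approximate polar decomposition for
an element of a \rsha\ whose approximate kernel is large at every point.
We need a version in which, at each point, either the approximate kernel is
large or the element is almost positive.
The topological input is the following extension lemma, which we quote.

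For $\af > 0$, a matrix $b$, and a unitary matrix $u$ of the same size, set
\[
P_{\af} (b) = \chi_{[0, \af)} (|b|)
\qquad {\text{and}} \qquad
E_{\af} (b, u) = \| (u |b| - b) (1 - P_{\af} (b)) \|.
\]

\begin{lem}\label{PhLem}
(Lemma~3.3 of \cite{Ph2}.)
Given $\af, \ep > 0$ and $n \geq 1$, there is $\ep' > 0$ with the following
property.
Let $Y$ be a compact Hausdorff space and let $W \subset Y$ be closed.
Let $b \in C (Y, M_n)$ satisfy $\| b \| \leq 1$ and
$\rank (P_{\af} (b (y))) \geq \frac{1}{2} \dim (Y)$ for all $y \in Y$.
Let $(v_t)_{t \in [0, 1]}$ be a continuous path of unitaries in
$C (W, M_n)$ with $v_0 = 1$ and $E_{\af} (b (y), v_1 (y)) < \ep'$ for all
$y \in W$.
Then $(v_t)$ extends to a continuous path of unitaries in $C (Y, M_n)$ with
$v_0 = 1$ and $E_{\af} (b (y), v_1 (y)) < \ep$ for all $y \in Y$.
\end{lem}

\begin{prp}\label{Polar}
Let $R$ be a \rsha\ with total space $X$, let $b \in R$, let $\af > 0$, and
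let $\dt \geq 0$.
Suppose that for every $x \in X$,
\[
\| \ev_x (b - |b|) \| \leq \dt \qquad {\text{or}} \qquad
\rank (P_{\af} (\ev_x (b))) \geq \tfrac{1}{2} d (x).
\]
Then $\dist (b, \GL (R)) \leq 2 \af + 3 \dt$.
\end{prp}

\begin{pff}
We first reduce to $\dt = 0$.
Suppose $\dt > 0$.
Put $c = b - |b|$, let $g (t) = \max (0, \, 1 - \dt / t)$ with $g (0) = 0$,
and put $b' = |b| + c g (|c|)$.
Then $\| b - b' \| \leq \dt$.
Where the first alternative holds, $\ev_x (b')$ is positive.
At every point, $\| \ev_x (b') \xi \| < (\af + \dt) \| \xi \|$ for nonzero
$\xi$ in the range of $P_{\af} (\ev_x (b))$, so that
$\rank (P_{\af + \dt} (\ev_x (b'))) \geq \rank (P_{\af} (\ev_x (b)))$.
The case $\dt = 0$, applied to $b'$ and $\af + \dt$, now gives the result.

So let $\dt = 0$, in which case the first alternative says that
$\ev_x (b) \geq 0$.
After scaling, $\| b \| \leq 1$.
We claim that for every $\ep > 0$ there is a continuous path
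$(u_t)_{t \in [0, 1]}$ of unitaries in $R$ with $u_0 = 1$ such that:
\begin{itemize}
\item[(a)]
$\ev_x (u_t) = 1$ for all $t$ whenever $\ev_x (b) \geq 0$.
\item[(b)]
$E_{\af} (\ev_x (b), \ev_x (u_1)) < \ep$ for all $x \in X$.
\end{itemize}
Given this, we have $\| u_1 |b| - b \| \leq \ep + 2 \af$, because
$\ev_x (b)$ and $\ev_x (|b|)$ have norm at most $\af$ on the range of
$P_{\af} (\ev_x (b))$.
Since $u_1 |b| \in \Gc (R)$, the proposition follows.

We prove the claim by induction on the number of steps in
Definition~\ref{RSH}, starting with the zero algebra.
Let $R$ be obtained from $R'$, $Y$, $Y^{(0)}$, and $\ph$ as there, and
write $b (y) = \ev_y (b)$ for $y \in Y$.
Choose $\ep' \leq \ep$ as in Lemma~\ref{PhLem}.
The component of $b$ in $R'$ satisfies the hypotheses, so there is a path
$(u_t')$ in $R'$ satisfying (a) and~(b) with $\ep'$ in place of $\ep$.

For $y \in Y^{(0)}$, the representation $c \mapsto \ph (c) (y)$ of $R'$ is
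equivalent to a direct sum of evaluations.
It follows that $E_{\af} (b (y), \ph (u_1') (y)) < \ep'$, and that
$\ph (u_t') (y) = 1$ if $b (y) \geq 0$.
Let $Z = \{ y \in Y \colon b (y) \geq 0 \}$, a closed set.
We can then define a path of unitaries $(v_t)$ over $Z \cup Y^{(0)}$ by
taking $v_t = 1$ on $Z$ and $v_t = \ph (u_t')$ on $Y^{(0)}$.
It satisfies
\begin{equation}\label{Est}
E_{\af} (b (y), v_1 (y)) < \ep'
\end{equation}
on $Z \cup Y^{(0)}$, the left side being zero on $Z$.

By the Tietze extension theorem and polar decomposition, $(v_t)$ extends to
a path of unitaries, still with $v_0 = 1$, over a closed neighborhood $Y_1$
of $Z \cup Y^{(0)}$.
The left side of~(\ref{Est}) is upper semicontinuous on $Y_1$.
Indeed, it is the infimum of the continuous functions
$\| (v_1 (y) |b (y)| - b (y)) g_m (|b (y)|) \|$, where the $g_m$ are
continuous and decrease to $\chi_{[\af, \infty)}$.
So, shrinking $Y_1$, we may assume that (\ref{Est}) holds on $Y_1$.

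Let $Y_2$ be the complement of the interior of $Y_1$.
It is compact and disjoint from $Z$, so
$\rank (P_{\af} (b (y))) \geq \frac{1}{2} \dim (Y)
\geq \frac{1}{2} \dim (Y_2)$ on $Y_2$.
Lemma~\ref{PhLem} extends $(v_t)$ from $Y_1 \cap Y_2$ to $Y_2$, with
$E_{\af} (b (y), v_1 (y)) < \ep$ there.
We now have a path over all of $Y$, and $u_t = (u_t', v_t)$ satisfies (a)
and~(b).
\end{pff}

We can now prove the first part of Theorem~\ref{MainA}.

\begin{thm}\label{SR}
Let $A = \dirlim (A_i, \ph_{i j})$ be the limit of a system of separable
\rsha s with controlled dimension growth.
Then $\tsr (A) = 1$ if and only if $A$ has trivial index maps.
\end{thm}

\begin{pff}
One direction is Lemma~\ref{Perm}~(1).
For the other, it suffices to let $a \in 1 + A_i$ and
$0 < \af < \frac{1}{10}$, and to show that the image of $a$ in $A^+$ is
within $10 \af$ of $\GL (A^+)$.
We use the same letter for an element and its images at later stages, and
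a bar for images in the quotient $Q$ defined below.

Set
\[
h = (\af - |a|)_+ \qquad {\text{and}} \qquad
h_0 = (\tfrac{1}{2} \af - |a|)_+ .
\]
These lie in $A_i$.
Let $D$ be as in Definition~\ref{Ctrl} for $h$ and $\ep = \frac{1}{2} \af$,
and choose an integer $N \geq \max (0, \frac{1}{2} D)$.
Let $J$ be the intersection of the kernels of the unital representations
$\rho$ of $A^+$ with $\rank (\rho (h_0)) \leq N$.
The canonical character of $A^+$ is such a representation, so
$J \subset A$.
Put $Q = A^+ / J$.

\emph{Step~1: $\overline{a} \in \Gc (Q)$.}
Let $H$ and $K$ be the hereditary subalgebra and the ideal of $A / J$
generated by $\overline{h}_0$.
The representations $\rho$ above separate the points of $Q$, and $\rho (H)$
acts on the range of $\rho (h_0)$.
So $H$ has a separating family of representations of dimension at most $N$.
Thus $H$ is subhomogeneous, and $K$ is of type~I.
By Lemma~\ref{Perm}~(2) and Proposition~\ref{TypeI}, $\tsr (K) = 1$.
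Modulo $K$ we have $|\overline{a}| \geq \frac{1}{2} \af$, so
$\overline{a}$ is invertible modulo $K$ by Lemma~\ref{Fin}.
Its index is zero because $A / J$ has trivial index maps.
Now apply Lemma~\ref{Rel}.

\emph{Step~2: passage to a finite stage.}
By Lemma~\ref{Schur}~(2) there is a unitary $v \in Q$ with
$\| \overline{a} - v |\overline{a}| \| < \af$.
Since the index map for $J$ is zero, Lemma~\ref{Lift} gives a unitary
$w \in M_n (A^+)$ which lifts $v \oplus 1$.
Put $b = w^* (a \oplus 1)$.
Then $|b| = |a| \oplus 1$, and the image of $b - |b|$ in $M_n (Q)$ has norm
less than $\af$.
Increasing $i$ and perturbing $w$, we may assume that $w$ is a unitary in
$M_n (A_i^+)$ and that this strict inequality still holds.

Choose $j$ for which the condition of Definition~\ref{Ctrl} holds, and so
large that the conclusion of Lemma~\ref{Cpt} holds for $h_0$, $N$,
$y = b - |b|$, and $\dt = \af$.
Let $x$ be in the total space of $A_j^+$.
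If $\rank (\ev_x (h_0)) \leq N$, then $\| \ev_x (b - |b|) \| < \af$.
Otherwise $\ev_x (h_0) \neq 0$, so that $x \in X_j$ and
$\| \ev_x (h) \| \geq \frac{1}{2} \af$.
In this case either $\rank (\ev_x (h)) \geq \frac{1}{2} d_j (x)$, or
$d_j (x) \leq D$ and
\[
\rank (\ev_x (h)) \geq \rank (\ev_x (h_0)) > N \geq \tfrac{1}{2} d_j (x).
\]
Moreover, $\rank (\ev_x (h)) = \rank (P_{\af} (\ev_x (b)))$.

\emph{Step~3.}
We have verified the hypotheses of Proposition~\ref{Polar} for
$b \in M_n (A_j^+)$, with $\dt = \af$.
So $b$, and hence $a \oplus 1 = w b$, is within $5 \af$ of
$\GL (M_n (A_j^+))$.
By Lemma~\ref{Schur}~(1), $\dist (a, \GL (A_j^+)) \leq 10 \af$.
\end{pff}

The same proposition gives the second part of Theorem~\ref{MainA}.

\begin{thm}\label{Canc}
Let $A$ be the limit of a system of separable \rsha s with unital maps and
slow dimension growth.
\begin{itemize}
\item[(1)]
Let $e \in \Mi (A)$ be a projection, and let $I$ be the ideal generated by
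its entries.
If $f \in \Mi (I)$ is a projection with $[f] = [e]$ in $K_0 (I)$, then
$e \sim f$.
\item[(2)]
The projections in $\Mi (A)$ satisfy cancellation if and only if
$K_0 (I) \to K_0 (A)$ is injective for every ideal $I$ of this form.
\end{itemize}
\end{thm}

\begin{pff}
(1)
We may assume that $e$ comes from some $\Mi (A_i)$.
For $j \geq i$, let $I_j$ be the ideal of $A_j$ generated by the entries of
$e$.
Then $I = \dirlim I_j$.
So, taking $j$ large, we may assume that $f \in \Mi (I_j)$, that
$[e] = [f]$ in $K_0 (I_j)$, and that $\rank (\ev_x (e)) \geq d_j (x)$
whenever $\ev_x (I_j) \neq 0$.

Since $[e] = [f]$ in $K_0 (A_j)$, for some $m$ there is a partial isometry
$a \in M_m (A_j)$ with $1 - a^* a = e$ and $1 - a a^* = f$.
It is unitary modulo $M_m (I_j)$, with index $[e] - [f] = 0$.
Take $w$ as in Lemma~\ref{Lift}, and put $b = w^* (a \oplus 1)$.
Where $\ev_x (I_j) = 0$ we have $\ev_x (b - |b|) = 0$.
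Elsewhere $P_{\af} (\ev_x (b))$ has rank at least $d_j (x)$, for every
$\af > 0$.
Proposition~\ref{Polar} and Lemma~\ref{Schur} now give
$a \in \Gc (M_m (A_j))$, and a unitary $u$ with
$\| a - u |a| \| < \frac{1}{2}$.
Then $\| f - u e u^* \| = \| a a^* - u a^* a u^* \| < 1$, so $e \sim f$.

(2)
Assume the injectivity condition, let $e \oplus q \sim f \oplus q$, and let
$I$ be generated by $e$.
Modulo $I$ we have $q \sim f \oplus q$, so $f \in \Mi (I)$ by
Lemma~\ref{Fin}.
The class $[e] - [f] \in K_0 (I)$ vanishes in $K_0 (A)$, and hence is zero.
By~(1), $e \sim f$.

Conversely, assume cancellation, and let $I$ be generated by
$e \in M_n (A)$.
The unital algebra $e M_n (A) e$ is a full corner of $M_n (I)$, so every
element of $K_0 (I)$ has the form $[p] - [q]$ for projections
$p, q \in \Mi (I)$.
If this element vanishes in $K_0 (A)$, then $p \sim q$.
The implementing partial isometry lies in $\Mi (I)$, so $[p] = [q]$ in
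$K_0 (I)$.
\end{pff}

\section{The stable rank of $\ZZ$-stable algebras}

In this section we replace Proposition~\ref{Polar} by explicit
factorizations into triangular matrices.
The idea of using elements which annihilate $a$ to produce something
triangular goes back to R{\o}rdam \cite{Rr2}, \cite{Rr3}, and
factorizations into nilpotent elements are used in \cite{Rb}.
The difficulty without simplicity is that the annihilating elements are not
full.

We use the following facts about $\ZZ$.
It is simple, nuclear, and infinite dimensional, it has a unique tracial
state $\tau$, it is isomorphic to $\ZZ \otimes \ZZ$, and its unital
endomorphisms are approximately inner \cite{JS}.
Consequently, if $A \cong A \otimes \ZZ$, there are isomorphisms
\begin{equation}\label{Theta}
\theta_k \colon A \otimes \ZZ \to A
\quad {\text{with}} \quad
\theta_k (a \otimes 1) \to a \quad {\text{for all $a \in A$.}}
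\end{equation}
There is a unital copy of $C ([0, 1])$ in $\ZZ$ on which $\tau$ is Lebesgue
measure, and $\ZZ$ has strict comparison of positive elements (Theorem~2.1
and Corollary~4.6 of \cite{Rr3}).
We need these last two facts only in the following form.

\begin{itemize}
\item[($*$)]
Let $g, e \in C ([0, 1]) \subset \ZZ$ be positive, and suppose that the
measure of $\{ e > 0 \}$ exceeds $m$ times the measure of $\{ g > 0 \}$.
Then there are $s_1, \dots, s_m \in e^{1/2} \ZZ$ such that the matrix
$(s_l^* s_{l'})_{l, l'}$ is as close as we like to $g \otimes 1_m$.
\end{itemize}

\begin{lem}\label{Hole}
Let $B$ be a unital \ca, let $z, k \in B$ be positive with $z k = 0$, and
let $y$ be in the ideal generated by $k$.
Then $((1 + y) \oplus z) \otimes 1 \in \Gc (M_2 (B \otimes \ZZ))$.
\end{lem}

\begin{pff}
The set of $y$ for which the conclusion holds is closed.
Replacing $k$ by $(k - \ep)_+$, we may therefore assume that
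$y = \sum_{l = 1}^m x_l k^2 y_l$ with $x_l, y_l \in B$, and that there is a
positive contraction $k' \in B$ with $k' k = k$ and $k' z = 0$.

Put $C = B \otimes \ZZ$.
For $s \in C$, let
\[
S (s) = \{ x \in C \colon x \oplus s \in \Gc (M_2 (C)) \}.
\]
These sets are closed, $1 \in S (1)$, and $S (s) S (s') \subset S (s s')$.
Suppose that $r \in C$ is positive and commutes with $s$, and that
$\xi, \eta \in C$ satisfy $\xi r = r \eta = 0$ and $s \eta = \eta$.
Then
\[
\mat{1}{\xi}{0}{r} \mat{x}{0}{0}{s} \mat{1}{0}{\eta}{r}
  = \mat{x + \xi \eta}{0}{0}{r s r}.
\]
The outer factors are in $\Gc (M_2 (C))$, so
\begin{equation}\label{Add}
x \in S (s) \quad \Longrightarrow \quad x + \xi \eta \in S (r s r).
\end{equation}

Choose positive contractions $e, e_1, e_2 \in C ([0, 1])$ such that $e = 1$
on $[0, \frac{1}{3}]$, $e = 0$ on $[\frac{2}{3}, 1]$,
$\{ e_1 > 0 \} = (0, \frac{1}{3})$, and
$\{ e_2 > 0 \} = (\frac{2}{3}, 1)$.
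Choose mutually orthogonal positive contractions
$g_1, \dots, g_n \in C ([0, 1])$ such that, with
$g_0 = 1 - \sum_{j = 1}^n g_j$, each of the sets $\{ g_j > 0 \}$,
$0 \leq j \leq n$, has measure less than $\frac{1}{3 m}$.
(Divide $[0, 1]$ into $n > 3 m$ equal intervals, and let $g_j$ be supported
in the $j$-th one and equal to $1$ on nearly all of it.)
Given $i \in \{ 1, 2 \}$ and $0 \leq j \leq n$, apply~($*$) to $g_j$ and
$e_i$, and set
\begin{equation}\label{XiEta}
\xi = \sum_{l = 1}^m x_l k \otimes s_l^*
\qquad {\text{and}} \qquad
\eta = \sum_{l = 1}^m k y_l \otimes s_l.
\end{equation}
Then $\xi \eta$ is as close as we like to $y \otimes g_j$.

Put $r_1 = 1 - k' \otimes e$ and $r_2 = z^{1/2} \otimes 1$.
These are positive, and $r_1 r_2 = r_2 r_1 = r_2$.
When $i = 1$, the elements~(\ref{XiEta}) satisfy
$\xi r_1 = r_1 \eta = 0$.
So (\ref{Add}), with $x = s = 1$, gives
$1 + y \otimes g_j \in S (r_1^2)$.
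Since $g_1, \dots, g_n$ are orthogonal,
\[
1 + y \otimes (1 - g_0) = \prod_{j = 1}^n (1 + y \otimes g_j)
  \in S (r_1^{2 n}).
\]
When $i = 2$, the elements~(\ref{XiEta}) satisfy $r_1 \eta = \eta$ and
$\xi r_2 = r_2 \eta = 0$.
Taking $j = 0$, and applying~(\ref{Add}) with $s = r_1^{2 n}$ and
$r = r_2$, we get $1 + y \otimes 1 \in S (r_2^2) = S (z \otimes 1)$.
\end{pff}

The next result is the counterpart of Proposition~\ref{Polar}.

\begin{prp}\label{ZPolar}
Let $B$ be a unital \ca, let $b \in B$, and let $p, q \in B$ be positive
with $b p = q b = 0$.
Suppose that $b - |b|$ lies both in the ideal generated by $p$ and in the
ideal generated by $q$.
Then $b \otimes 1 \in \Gc (B \otimes \ZZ)$.
\end{prp}

\begin{pff}
Let $\dt > 0$.
The intersection of the two ideals is the ideal generated by $q B p$.
So there are $x_1, \dots, x_m \in B$ such that $b - |b|$ is at distance
less than $\dt$ from the ideal generated by the elements $q x_l p$.
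Choose mutually orthogonal nonzero positive elements
$t_1, \dots, t_{2 m} \in \ZZ$.
By simplicity there are nonzero $s_l \in t_{m + l} \ZZ t_l$.
Put $C = B \otimes \ZZ$, identify $b$ with $b \otimes 1$, and set
$\xi = \sum_{l = 1}^m q x_l p \otimes s_l$.
Then
\[
\xi^2 = 0, \qquad b \xi^* = 0, \qquad {\text{and}} \qquad \xi^* b = 0.
\]
Since $\xi (1 \otimes s_l^*) = q x_l p \otimes s_l s_l^*$ and $\ZZ$ is
simple, the ideal generated by $\xi$ contains every $q x_l p \otimes 1$.
Hence there is $\gm > 0$ such that the ideal $I$ of $C$ generated by
$k = (|\xi| - \gm)_+$ satisfies $\dist (b - |b|, \, I) < \dt$.

Choose continuous functions $f, f_0 \colon [0, \infty) \to [0, 1]$ with
$f = 0$ on $[0, \frac{1}{2} \gm]$, $f = 1$ on $[\gm, \infty)$,
$f_0 (0) = 0$, and $f_0 = 1$ on $[\frac{1}{2} \gm, \infty)$.
Let $\xi = v |\xi|$ be the polar decomposition in $C^{**}$, and set
\[
\nu = v f (|\xi|) \in C, \qquad z = 1 - \nu^* \nu, \qquad
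c = f_0 (|\xi|), \qquad c' = f_0 (|\xi^*|).
\]
Then $z \geq 0$, $z k = 0$, $\nu^2 = 0$, $\nu c = c' \nu = \nu$, and
$b c = c' b = \nu^* b = 0$.
These relations give
\begin{equation}\label{Fact}
\mat{1 - c'}{0}{\nu^*}{1} \mat{b + \nu}{0}{0}{z} \mat{1 - c}{c}{0}{1}
  = \mat{b}{0}{0}{1}.
\end{equation}
The outer factors have norm at most $2$ and lie in $\Gc (M_2 (C))$.

We next approximate $b + \nu$.
Since $\dist (b^* - |b|, \, I) < \dt$, there is $b_1 \in b^* + I$ with
$\| b_1 - |b| \| < \dt$.
Then $b_1 + \dt$ is invertible.
Since $\nu^2 = 0$, so is
\[
g = (b_1 + \dt) (1 + \dt^{-1} \nu).
\]
Because $b^* \nu = 0$, we have $g = b^* + \dt + \nu$ modulo $I$.
Also $\dist (b - b^*, \, I) < 2 \dt$.
Therefore there is $y \in I$ with $\| b + \nu - g (1 + y) \| < 3 \dt$.

By Lemma~\ref{Hole}, $(g (1 + y) \oplus z) \otimes 1$ lies in
$\Gc (M_2 (C \otimes \ZZ))$.
By~(\ref{Fact}), $(b \oplus 1) \otimes 1$ is within $12 \dt$ of this set.
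As $\dt$ is arbitrary, Lemma~\ref{Schur}~(1) shows that
$b \otimes 1 \in \Gc (C \otimes \ZZ)$.
An isomorphism $\ZZ \otimes \ZZ \cong \ZZ$ completes the proof.
\end{pff}

For $a$ in a unital \ca\ $B$ and $\ld > 0$, let $I_{\ld} (a)$ be the ideal
generated by $(\ld - |a|)_+$.
It is the smallest ideal modulo which $|a| \geq \ld$.
Call $\ld$ \emph{admissible} for $a$ if $I_{\ld} (a) = I_{\ld} (a^*)$, so
that $a$ is invertible modulo this ideal, and if the index of $a$ in
$K_0 (I_{\ld} (a))$ is zero.

\begin{cor}\label{Adm}
If $\ld$ is admissible for $a \in B$, then
$\dist (a \otimes 1, \, \GL (B \otimes \ZZ)) \leq \ld$.
\end{cor}

\begin{pff}
Put $J = I_{\ld} (a)$, and take $w \in M_n (B)$ as in Lemma~\ref{Lift}.
Let $a_{\ld} = a g (|a|)$, where $g (t) = \max (0, \, 1 - \ld / t)$ and
$g (0) = 0$.
Then $\| a - a_{\ld} \| \leq \ld$ and $|a_{\ld}| = (|a| - \ld)_+$.
Set
\[
b = w^* (a_{\ld} \oplus 1), \qquad p = (\ld - |a|)_+ \oplus 0, \qquad
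q = w^* ((\ld - |a^*|)_+ \oplus 0) w.
\]
Then $b p = q b = 0$ and $b - |b| \in M_n (J)$, and each of $p$ and $q$
generates $M_n (J)$.
By Proposition~\ref{ZPolar} and Lemma~\ref{Schur}~(1),
$a_{\ld} \otimes 1 \in \Gc (B \otimes \ZZ)$.
\end{pff}

R{\o}rdam \cite{Rr1} expressed the distance to the invertible group of any
unital \ca\ in terms of unitary extensions of partial isometries.
In the $\ZZ$-stable case it can be read off from ideals and K-theory.

\begin{thm}\label{Dist}
Let $A$ be a unital \ca\ with $A \cong A \otimes \ZZ$, and let $a \in A$.
Then
\[
\dist (a, \GL (A))
  = \inf \{ \ld > 0 \colon {\text{$\ld$ is admissible for $a$}} \}.
\]
\end{thm}

\begin{pff}
Corollary~\ref{Adm} and~(\ref{Theta}) show that the distance is at most the
infimum.
Conversely, let $c$ be invertible with $\| a - c \| < \ld$.
Modulo $I_{\ld} (a)$ we have $|a| \geq \ld$, so the segment from $a$ to $c$
consists of left invertible elements.
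The invertible elements are open and closed among the left invertible ones.
So $a$ is invertible modulo $I_{\ld} (a)$, and has the same index as $c$,
which is zero.
Invertibility gives $|a^*| \geq \ld$ in the quotient, that is,
$I_{\ld} (a^*) \subset I_{\ld} (a)$.
The reverse inclusion follows by symmetry, so $\ld$ is admissible.
\end{pff}

\emph{Proof of Theorem~\ref{MainB}:}
We regard $(A \otimes \ZZ)^+$ as a subalgebra of $A^+ \otimes \ZZ$, and let
$\pi \colon A^+ \otimes \ZZ \to \ZZ$ be the map with kernel
$A \otimes \ZZ$.

(1)
If $\tsr (A) = 1$, then the quotients of $A^+$ have stable rank one and so
are finite, and Lemma~\ref{Perm}~(1) applies.
For the converse, let $a \in 1 + A$ and $0 < \ld < 1$.
Then $I_{\ld} (a) \subset A$.
Finiteness of the quotients gives $I_{\ld} (a) = I_{\ld} (a^*)$, and the
index of $a$ is zero by hypothesis.
So every such $\ld$ is admissible.
By Corollary~\ref{Adm}, there are $c_k \in \GL (A^+ \otimes \ZZ)$ with
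$c_k \to a \otimes 1$.
Since $\pi (c_k) \to 1$, the elements $c_k (1 \otimes \pi (c_k))^{-1}$ also
converge to $a \otimes 1$, and they are invertible elements of
$(A \otimes \ZZ)^+$.
Applying the maps~(\ref{Theta}), we get $a \in \Gc (A^+)$.

(2) and~(3).
If $A$ has a properly infinite unital quotient, then $\tsr (A) = \infty$ by
Theorem~4.3 and Proposition~6.5 of \cite{Rf}.
Suppose it has none.
We must show that $\tsr (A) \leq 2$.
A quotient of $A^+$ either has a character or is a quotient of $A$, so no
quotient of $A^+$ is properly infinite.

Consider a column with entries $a_1, a_2 \in A^+$, which is to be
approximated by left invertible columns.
After a small perturbation and multiplication by an element of
$\GL (M_2)$, we may assume that $a_1 \in 1 + A$ and $a_2 \in A$.
Put
\[
a = \mat{a_1}{0}{a_2}{0} \in M_2 (A^+),
\]
and let $\ld > 0$.
Since $(\ld - |a|)_+$ dominates $0 \oplus \ld$, we have
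$I_{\ld} (a) = M_2 (A^+)$.
Write $I_{\ld} (a^*) = M_2 (I)$.
Modulo $I$, the matrix $a a^*$ is invertible, and the adjoints of the
entries in the first column of $(a a^*)^{-1/2} a$ are isometries with
orthogonal ranges.
This forces $I = A^+$.
Thus every $\ld > 0$ is admissible, and
$a \otimes 1 \in \Gc (M_2 (A^+ \otimes \ZZ))$.

The first columns of invertible approximants are left invertible columns
$c_k$, with entries $c_{k, 1} \to a_1 \otimes 1$ and
$c_{k, 2} \to a_2 \otimes 1$.
The matrices
\[
g_k = \mat{1 \otimes \pi (c_{k, 1})}{0}{1 \otimes \pi (c_{k, 2})}{1}
\]
converge to $1$.
For large $k$, the column $c_k' = g_k^{-1} c_k$ has entries in
$(A \otimes \ZZ)^+$.
It is left invertible over that algebra, because $(c_k')^* c_k'$ is
invertible.
The columns $c_k'$ have the same limit as the $c_k$, and the
maps~(\ref{Theta}) finish the proof.
\QED

\section{Examples and applications}

We first show that slow dimension growth does not imply cancellation, even
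when the dimension is bounded and the maps are unital and injective.
So the word ``strict'' cannot be removed from Theorem~2.2 of \cite{Ph2}.

\begin{exa}\label{ExCanc}
Let $\Delta$ be the closed unit disk, with boundary $S^1$.
Let $R$ be the algebra of all $f \in C (\Delta, M_2)$ such that
$f |_{S^1} = g \oplus \mu$ for some $g \in C (S^1)$ and some constant
$\mu \in \C$.
This is a \rsha\ whose base spaces are a point, $S^1$, and $\Delta$.
Let $U$ be the UHF algebra of type $2^{\infty}$, and set
$A = R \otimes U = \dirlim M_{2^i} (R)$.
The system has no dimension growth.
It has slow dimension growth because each connecting map doubles all ranks.

Let $L = C_0 (\Delta \setminus S^1, M_2)$, so that
$R / L \cong C (S^1) \oplus \C$.
The index map takes the class of the standard unitary of $C (S^1)$ to a
generator of $K_0 (L) \cong \mathbf{Z}$.
Hence $K_0 (L \otimes U) \cong \mathbf{Z} [\frac{1}{2}]$ maps to zero in
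$K_0 (A)$.
The constant projection $e = 0 \oplus 1$ generates the ideal
$I = L + \C e$ of $R$.
The extension $0 \to L \to I \to \C \to 0$ splits, so $K_0 (L \otimes U)$
injects into $K_0 (I \otimes U)$.
Thus $K_0 (I \otimes U) \to K_0 (A)$ is not injective, and cancellation
fails in $\Mi (A)$ by Theorem~\ref{Canc}.
Since $U$ is $\ZZ$-stable, Theorem~\ref{MainB} and Lemma~\ref{Fin} give
$\tsr (A) = 2$.
\end{exa}

In the next example both halves of the proof of Theorem~\ref{SR} are
needed.
The answer involves the rational cohomological dimension $\dim_{\Q} (Y)$ of
a compact metric space $Y$.
Recall from \cite{Dr} that $\dim_{\Q} (Y) \leq 1$ if and only if the map
$H^1 (Y; \Q) \to H^1 (F; \Q)$ of \v{C}ech groups is surjective for all
closed $F \subset Y$, and that in this case $H^n (F; \Q) = 0$ for all such
$F$ and all $n \geq 2$.

\begin{exa}\label{ExDense}
Let $Y$ be a finite dimensional compact metric space without isolated
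points, and let $y_1, y_2, \dots$ be distinct points which are dense in
$Y$.
Let $\mathcal{Q}$ be the universal UHF algebra, written as the closure of
the increasing union of the algebras $M_{j!}$.
Set
\[
A_j = \{ f \in C (Y, M_{j!}) \colon
   {\text{$f (y_k) \in M_{k!}$ for $k \leq j$}} \},
\]
and let $A$ be the closure of $\bigcup_j A_j$ in $C (Y, \mathcal{Q})$.
The $A_j$ are \rsha s, and the system has no dimension growth.
The fiber of $A$ is $M_{k!}$ at $y_k$ and $\mathcal{Q}$ at all other
points.
So the quotients of $A$ are its restrictions $A (F)$ to closed sets
$F \subset Y$.
Every nonzero ideal has both a matrix algebra and $\mathcal{Q}$ as
quotients, and so is neither $\ZZ$-stable nor of type~I.

We claim that $\tsr (A) = 1$ if and only if $\dim_{\Q} (Y) \leq 1$.
Let $A_j (F)$ be the restriction of $A_j$ to $F$.
The Mayer--Vietoris sequence gives an exact sequence
\[
\bigoplus_{k \leq j, \, y_k \in F} K_0 (M_{j!}) \longrightarrow
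K_1 (A_j (F)) \longrightarrow K_1 (C (F, M_{j!})) \longrightarrow 0,
\]
compatible with restriction from $Y$ to $F$.
Restriction is surjective on the left hand groups.
So an element of $K_1 (A_j (F))$ lifts to $K_1 (A_j)$ exactly when its
image in $K_1 (C (F, M_{j!}))$ lifts to $K_1 (C (Y, M_{j!}))$.
Let $j \to \infty$.
We find that $K_1 (A) \to K_1 (A (F))$ is surjective if and only if
$K^1 (Y) \otimes \Q \to K^1 (F) \otimes \Q$ is.
By the Chern character, this holds for all $F$ exactly when
$\dim_{\Q} (Y) \leq 1$.
The claim now follows from Theorem~\ref{SR}.

For instance, $\tsr (A) = 1$ when $Y$ is a Pontryagin surface, which has
covering dimension $2$ and rational dimension $1$ \cite{Dr}.
\end{exa}

Finally, Theorem~\ref{MainB} takes a simple form when K-theory vanishes.

\begin{cor}\label{Contr}
Let $A$ be a $\ZZ$-stable \ca\ such that $K_0 (I) = K_1 (I) = 0$ for every
ideal $I$.
Then $\tsr (A) = 1$ if and only if no quotient of $A$ contains a nonzero
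projection.
\end{cor}

\begin{pff}
If $s$ is a nonunitary isometry in a quotient of $A^+$, then $1 - s s^*$ is
a nonzero projection in the image of $A$.
So, if there are no such projections, Theorem~\ref{MainB}~(1) applies.
Conversely, let $\tsr (A) = 1$ and let $p \in A / I$ be a projection.
By exactness $K_0 (A / I) = 0$, so $p \oplus 1_n \sim 1_n$ for some $n$.
Since $M_{n + 1} ((A / I)^+)$ is finite, $p = 0$.
\end{pff}

The corollary applies to $B \otimes \mathcal{W}$ for any \ca\ $B$, where
$\mathcal{W}$ is the simple, nuclear, $\ZZ$-stable, KK-contractible algebra
of \cite{Jc}.
Indeed, the ideals of $B \otimes \mathcal{W}$ have the form
$I \otimes \mathcal{W}$.
Santiago \cite{Sn} had shown that $\tsr (B \otimes \mathcal{W}) = 1$ for a
class of algebras $B$ which includes the direct limits of separable type~I
algebras.

\begin{thebibliography}{DNNP}

\bibitem[AL]{AL} M.~Alboiu and J.~Lutley,
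\emph{The stable rank of diagonal ASH algebras and crossed products by
minimal homeomorphisms}, M\"unster J. Math. \textbf{15} (2022), 167--220.

\bibitem[BDR]{BDR} B.~Blackadar, M.~D\u{a}d\u{a}rlat, and M.~R{\o}rdam,
\emph{The real rank of inductive limit C*-algebras},
Math. Scand. \textbf{69} (1991), 211--216.

\bibitem[Br]{Br} L.~G. Brown,
\emph{Stable isomorphism of hereditary subalgebras of C*-algebras},
Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem[DNNP]{DNNP} M.~D\u{a}d\u{a}rlat, G.~Nagy, A.~N\'emethi, and
C.~Pasnicu,
\emph{Reduction of topological stable rank in inductive limits of
C*-algebras}, Pacific J. Math. \textbf{153} (1992), 267--276.

\bibitem[Dr]{Dr} A.~N. Dranishnikov,
\emph{Cohomological dimension theory of compact metric spaces},
arXiv:math/0501523.

\bibitem[EHT]{EHT} G.~A. Elliott, T.~M. Ho, and A.~S. Toms,
\emph{A class of simple C*-algebras with stable rank one},
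J. Funct. Anal. \textbf{256} (2009), 307--322.

\bibitem[FLL]{FLL} X.~Fu, K.~Li, and H.~Lin,
\emph{Tracial approximate divisibility and stable rank one},
J. London Math. Soc. \textbf{106} (2022), 3008--3042.

\bibitem[Jc]{Jc} B.~Jacelon,
\emph{A simple, monotracial, stably projectionless C*-algebra},
J. London Math. Soc. \textbf{87} (2013), 365--383.

\bibitem[Jn]{Jn} X.~Jiang,
\emph{Nonstable K-theory for $\ZZ$-stable C*-algebras},
arXiv:math/9707228.

\bibitem[JS]{JS} X.~Jiang and H.~Su,
\emph{On a simple unital projectionless C*-algebra},
Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem[Ln]{Ln} H.~Lin,
\emph{Strict comparison and stable rank one},
J. Funct. Anal. \textbf{289} (2025).

\bibitem[LR]{LR} H.~Lin and M.~R{\o}rdam,
\emph{Extensions of inductive limits of circle algebras},
J. London Math. Soc. \textbf{51} (1995), 603--613.

\bibitem[Ns]{Ns} V.~Nistor,
\emph{Stable rank for a certain class of type~I C*-algebras},
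J. Operator Theory \textbf{17} (1987), 365--373.

\bibitem[OA]{OA} OpenAI,
\emph{Nuclear dimension and Jiang--Su stability without elementary
subquotients}, preprint, September 2026, github.com/openai/math.

\bibitem[Pd]{Pd} G.~K. Pedersen,
\emph{C*-Algebras and their Automorphism Groups},
Academic Press, London, 1979.

\bibitem[Ph1]{Ph1} N.~C. Phillips,
\emph{Recursive subhomogeneous algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 4595--4623.

\bibitem[Ph2]{Ph2} N.~C. Phillips,
\emph{Cancellation and stable rank for direct limits of recursive
subhomogeneous algebras},
Trans. Amer. Math. Soc. \textbf{359} (2007), 4625--4652.
(Numbering follows the arXiv version of January 2001.)

\bibitem[Rf]{Rf} M.~A. Rieffel,
\emph{Dimension and stable rank in the K-theory of C*-algebras},
Proc. London Math. Soc. \textbf{46} (1983), 301--333.

\bibitem[Rb]{Rb} L.~Robert,
\emph{Remarks on $\ZZ$-stable projectionless C*-algebras},
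Glasgow Math. J. \textbf{58} (2016), 273--277.

\bibitem[Rr1]{Rr1} M.~R{\o}rdam,
\emph{Advances in the theory of unitary rank and regular approximation},
Ann. of Math. \textbf{128} (1988), 153--172.

\bibitem[Rr2]{Rr2} M.~R{\o}rdam,
\emph{On the structure of simple C*-algebras tensored with a UHF-algebra},
J. Funct. Anal. \textbf{100} (1991), 1--17.

\bibitem[Rr3]{Rr3} M.~R{\o}rdam,
\emph{The stable and the real rank of $\ZZ$-absorbing C*-algebras},
Internat. J. Math. \textbf{15} (2004), 1065--1084.

\bibitem[Sn]{Sn} L.~Santiago,
\emph{Reduction of the dimension of nuclear C*-algebras},
arXiv:1211.7159.

\bibitem[Tm]{Tm} A.~S. Toms,
\emph{K-theoretic rigidity and slow dimension growth},
Invent. Math. \textbf{183} (2011), 225--244.

\bibitem[Vl]{Vl} J.~Villadsen,
\emph{On the stable rank of simple C*-algebras},
J. Amer. Math. Soc. \textbf{12} (1999), 1091--1102.

\bibitem[Wn]{Wn} W.~Winter,
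\emph{Nuclear dimension and $\ZZ$-stability of pure C*-algebras},
Invent. Math. \textbf{187} (2012), 259--342.

\end{thebibliography}

\end{document}
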